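# The Jenkins–Serrin problem on unbounded domains under sharp curvature decay

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Jenkins and Serrin [JS] determined when a bounded plane domain carries a minimal graph equal to $+\infty$ or $-\infty$ on given boundary segments and to given continuous functions on the remaining convex arcs. Their answer is a list of inequalities between the lengths of the sides of inscribed polygons. For bounded domains in a Riemannian surface $M$, the same answer was obtained in increasing generality in [Pi], [MRR], [EM] and [DMN].

Unbounded domains are less well understood. Collin and Rosenberg [CR] treated domains of $\mathbb H^2$ with finitely many ideal vertices. Mazet, Rodríguez and Rosenberg [MRR, Theorems 4.9 and 4.12] also allowed arcs of $\partial_\infty\mathbb H^2$ with arbitrary continuous data, and later considered ideal polygons in hyperbolic surfaces [MRR2]. Gálvez and Rosenberg [GR] extended [CR] to Hadamard surfaces with curvature $K\le -a^2<0$, and asked whether their theorems hold when $K<0$. These works rely on a barrier over a half-plane, which comes from the negative upper bound on $K$.

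In this paper we find the rate at which the curvature may decay. We work on surfaces of finite topology, with no curvature assumption on a compact part, no lower curvature bound and no symmetry. Theorem 4.1 extends the two theorems of [MRR] as follows.

* If the domain has no arc at infinity, it is enough that $K\le0$ on the ends. This answers the question of [GR] for their Jenkins–Serrin theorem on ideal polygons.
* Along arcs at infinity, it is enough that
$$K\le-\frac{c}{r^2\log r}\quad\text{for large }r,\qquad c>2 .$$

As in $\mathbb H^2$, the solution lies between the infimum and the supremum of the data. Section 5 shows that this statement is false for $c=2$, and that the condition $K\le 0$ cannot be dropped. We do not decide whether, for $1<c\le2$, there are always solutions which violate these bounds.

For bounded data the sharp constant is $1$ instead of $2$ (Theorem 4.2). In particular, the asymptotic Dirichlet problem for minimal graphs is solvable on every Hadamard surface satisfying the above bound with $c>1$. This was known for rotationally symmetric surfaces [RT] and, for harmonic functions, on all such surfaces [Ne]. Without symmetry or a lower curvature bound, the best result we know for minimal graphs requires $K\le -C/r^2$ with $C>12$ [CHH]; see the survey [He].

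The main new ingredient replaces the half-plane barrier. The conjugate function of a minimal graph is $1$-Lipschitz, so it grows at most like $r$, whatever the data. This is the situation of Levinson's normality theorem [Le], and we adapt Domar's proof of that theorem [Do]. The constant $2$ comes from the integral $\int^\infty \frac{\log r}{g(r)}\,dr$ with $g=r(\log r)^c$. We then study limits of well-chosen level curves, a variant of Mazet's divergence lines [Ma].

## 2. Preliminaries

Let $M$ be a complete connected Riemannian surface. For a function $u$ we put $W_u=\sqrt{1+|\nabla u|^2}$ and $X_u=\nabla u/W_u$. We call $u$ a *minimal graph* if $\operatorname{div}X_u=0$.

Let $X$ be a weakly divergence-free vector field with $|X|\le1$. On a simply connected region, the rotation of $X$ by $\pi/2$ is the gradient of a function $\psi$, the *conjugate function*. It is $1$-Lipschitz for the intrinsic distance. The *flux* $F_X(T)$ across an arc $T$ is the increment of $\psi$ along $T$. Its sign is fixed by a choice of normal, which is the outer one on the boundary of a domain. The flux across the boundary of a compact domain vanishes, and fluxes pass to weak limits. We write $F_u$ for $F_{X_u}$.

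We use the following known facts; see [JS], [Pi], [DMN] and [MRR, Section 2, first case of Theorem 3.3, Lemma 3.6]. Convexity is always towards the domain and need not be strict.

**Theorem 2.1 (Bounded domains).** *Let $\Omega$ be a bounded domain.*

1. *If $u,v$ are minimal graphs on $\Omega$ and $\limsup(u-v)\le0$ at all but finitely many points of $\partial\Omega$, then $u\le v$.*
2. *If $\partial\Omega$ consists of finitely many open convex arcs and their endpoints, then any bounded continuous data on these arcs are the boundary values of a minimal graph.*

**Theorem 2.2 (Compactness and boundary values).** *A locally bounded sequence of minimal graphs has a subsequence converging smoothly on compact sets to a minimal graph $u$. If the graphs are continuous up to an open convex boundary arc, and converge locally uniformly to $f$ on it, then $u$ has boundary values $f$ there.*

**Lemma 2.3.** *Let $u$ be a minimal graph on $\Omega$.*

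1. *We have $|F_u(T)|<|T|$ if $T$ is a compact arc in $\Omega$, or in a convex boundary arc on which $u$ has finite continuous values.*
2. *The graph $u$ takes the value $\pm\infty$ on an open geodesic boundary arc if and only if $F_u(T)=\pm|T|$ for all its compact subarcs $T$.*

In Sections 3 and 4 we assume that $M$ is the union of a compact core and finitely many ends $[1,\infty)\times\mathbb S^1$ with metrics
$$dr^2+G(r,\theta)^2d\theta^2,\qquad K=-G_{rr}/G\le0 .$$
Each end is either a *funnel*, where $G_r>0$, or a *cusp*, where $G\to0$ uniformly as $r\to\infty$. We put $r=1$ on the core and $M_R=\{r\le R\}$. The compactification $\overline M$ adds an ideal circle $\{\infty\}\times\mathbb S^1$ to each funnel and a point to each cusp.

This class contains all Hadamard surfaces, with the cone topology, and all complete hyperbolic surfaces of finite topology. It also contains all compact surfaces, so it covers bounded domains in arbitrary surfaces.

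## 3. Minimal graphs near infinity

### 3.1 Asymptotic geodesics

The universal cover of the part $\{r\ge2\}$ of a funnel lies in a Hadamard surface. Indeed, let $\chi(r)$ be smooth and nondecreasing, with $\chi=0$ for $r\le1$ and $\chi=1$ for $r\ge2$. Then $G(2,\theta)+\int_2^r\chi G_r\,dr$ is defined on $\mathbb R^2$, convex in $r$ and bounded below by a positive constant.

Along a nonradial geodesic in a funnel, $\theta$ is strictly monotone, and the angle $\omega\in(0,\pi)$ with $\partial_r$ satisfies $\omega'=-G_r|\theta'|$. Since $\inf G_r>0$, the variation of $\theta$ is finite. Hence a geodesic ray $\sigma$ going to infinity converges to an ideal point.

Moreover, $\sigma$ is asymptotic to the radial ray ending at that point. To see this, note that by convexity of the distance, the radial segment from $\{r=2\}$ to $\sigma(t)$ stays at uniformly bounded distance from $\sigma$, and let $t\to\infty$.

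A *spike* is a domain $S$ in a funnel which is bounded by two disjoint geodesic rays and an arc of a circle $\{r=R_0\}$, $R_0\ge 2$, and which has a single point $p$ at infinity. We lift $S$ to the Hadamard surface above. Let $b$ be a Busemann function of $p$, with the sign for which it increases towards $p$. We say that $X$ *saturates* a side of $S$ if, for one choice of normal, the flux across each subarc of that side equals its length.

**Lemma 3.1.** *Let $X$ be divergence-free on a spike $S$, with $|X|\le1$.*

1. *The flux of $X$ across $S\cap\{r=R\}$ is bounded. It tends to $0$ as $R\to\infty$ if $X$ saturates a side.*
2. *If $X$ and another such field $X'$ saturate the same side with the same normal, then $\int_{S\cap\{T<b<T+1\}}|X-X'|\to0$ as $T\to\infty$.*

*Proof.* For large $T_0$, the set $S_0=\overline S\cap\{b\ge T_0\}$ is convex and is swept out by the rays to $p$ issuing from a compact horocyclic arc $H$. Parametrize all rays to $p$ by $b$. Two such rays $\sigma,\tilde\sigma$ have the same Busemann function, so
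$$d(\sigma(s),\tilde\sigma(t))-t+s\to0\qquad(t\to\infty).$$
Let $\varphi$ be $1$-Lipschitz on a convex set containing both rays. Then $\varphi(\sigma(t))-t$ is nonincreasing, and the display gives $\lim_t(\varphi(\tilde\sigma(t))-t)\le\varphi(\sigma(s))-s$. By symmetry,
$$\lim_{t\to\infty}\big(\varphi(\sigma(t))-t\big)\ \text{ does not depend on }\sigma. \tag{3.1}$$

For $\varphi=r$ this limit is a finite number $a$, as one sees on the radial ray. So both sides of $S$ meet $\{r=R\}$ at parameters $R-a+o(1)$. These two points are at bounded distance from each other, which bounds the flux.

If $X$ saturates a side, choose the sign and additive constant of $\psi$ so that $\psi=b$ on that side. By (3.1), $\psi-b\to0$ along every ray in $S_0$. Thus $\psi=R-a+o(1)$ at both ends of $S\cap\{r=R\}$, which proves 1.

Since $b$ is concave, the flow of $\nabla b$ does not increase area. Integrating along the rays gives
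$$\int_{S_0}|\nabla\psi-\nabla b|^2\le2\int_{S_0}\big(1-\langle\nabla\psi,\nabla b\rangle\big)\le2\int_H(\psi-b)<\infty .$$
The same holds for $X'$, so $X-X'\in L^2(S_0)$. The sets in 2 have area at most $|H|$, and 2 follows from the Cauchy–Schwarz inequality. ∎

Note that the width of $S$ need not tend to zero.

### 3.2 An estimate at the ideal boundary

Let $I$ be a compact interval of angles in a funnel. We consider the condition
$$K\le-\frac{c}{r^2\log r}\qquad\text{for }\theta\in I\text{ and all large }r. \tag{$K_c$}$$

**Proposition 3.2.** *Assume $(K_c)$ with $c>2$. Let $\theta_0$ be interior to $I$, let $r_0$ be large and let $\varepsilon>0$. Then the ideal point $\theta_0$ has a neighborhood $U$ in $\overline M$ with the following property. For every $R>r_0$, every bounded minimal graph $u$ on $Q_R=[r_0,R)\times I$ with continuous boundary values $u\le0$ on $\{r=R\}$ satisfies*
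$$u\le\varepsilon\quad\text{on }U\cap Q_R.$$
*If only $c>1$, the same holds with $U$ depending also on an upper bound $N$ for $u$.*

*Proof.* Choose $\kappa\in(1,c)$, with $\kappa>2$ if $c>2$, and put $g(r)=a\,r(\log r)^\kappa$ with $a>0$. For large $r$ and $\theta\in I$,
$$(G_rg-Gg')_r=Gg\Big(-K-\frac{g''}{g}\Big)\ge\frac{(c-\kappa)\,Gg}{2r^2\log r}.$$
Since $G$ grows at least linearly, the integral of the right side diverges, uniformly in $\theta$. Hence, for large $r_0$ and small $a$,
$$(G/g)_r\ge0\quad\text{and}\quad G\ge g\qquad\text{on }[r_0,\infty)\times I .$$
Put $y(r)=\int_r^\infty ds/g(s)$, which is a constant multiple of $(\log r)^{1-\kappa}$.

Let $r_1=r_0+1$. We may assume that $R$ is large. Join the radial sides of $Q_R$ by a broken geodesic in $(r_0,r_1)\times I$. On the part of $Q_R$ beyond it, let $w$ be the minimal graph equal to $0$ on $\{r=R\}$ and to $N$ on the rest of the boundary, where $N\ge\max(1,\sup u)$. Then $u\le w$ and $0<w<N$, so it suffices to estimate $w$.

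Let $\psi$ be the conjugate function of $X_w$, normalized to vanish at a point of $\{r=r_1\}$. Then
$$|\psi|\le r+C_0\qquad\text{for }r\ge r_1, \tag{3.2}$$
where $C_0$ is the length of $\{r_1\}\times I$. Write $W=W_w$ and
$$e=\frac{|\nabla w|^2}{W}=W|\nabla\psi|^2,\qquad\text{noting that }W=(1-|\nabla\psi|^2)^{-1/2}.$$

**Claim 3.3.** *Let $Q=[\rho,R)\times J$, with $\rho\ge r_1$ and $J$ a compact interval interior to $I$. Let $h$ be Lipschitz on $Q$, with $|\nabla h|\le1/4$, and with $h\ge\psi$ on the three sides other than $\{r=R\}$. Then*
$$\int_{Q\cap\{\psi>h\}}e\le2\int_Q|\nabla h|^2 .$$

Let $\eta=(\psi-h)^+$ and let $s>0$ be a regular value of $w$. The form $\eta\,dw$ vanishes along the boundary of the compact set $Q\cap\{w\ge s\}$. By Stokes' theorem,
$$\int_{Q\cap\{w\ge s,\ \psi>h\}}W\langle\nabla\psi,\nabla\psi-\nabla h\rangle=0 .$$
Where $|\nabla\psi|\ge2|\nabla h|$, the integrand is at least $e/2$. Elsewhere $|\nabla\psi|\le1/2$, so $W\le2$, and the integrand is at least
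$$\tfrac12W(|\nabla\psi|^2-|\nabla h|^2)\ge e/2-|\nabla h|^2.$$
Letting $s\to0$ proves the claim.

**Claim 3.4.** *Let $t\ge\max(2C_0,4r_1)$ and $\ell=\ell(t)=100\,y(t/4)$. Suppose that $J=[\theta'-\ell,\theta'+\ell]$ is interior to $I$, and that $\psi>2t$ at a point of $[r_1,R)\times\{\theta'\}$. Then $\psi>4t$ at a point of $[r_1,R)\times J$.*

Suppose instead that $\psi\le4t$ there. By (3.2), $\psi\le t$ for $r_1\le r\le t/2$. On $Q=[t/2,R)\times J$, let $h=h(\theta)$ equal $t$ on the middle half of $J$ and increase linearly to $4t$ at its two ends. Since $y(t/4)\ge t/(4g(t/2))$, we have
$$|\nabla h|\le\frac{6t}{\ell\,g(t/2)}\le\frac14 .$$
Claim 3.3 gives
$$\int_{Q\cap\{\psi>h\}}|\nabla\psi|^2\le\frac{72\,t^2\,y(t/2)}{\ell}. \tag{3.3}$$

By Sard's theorem and unique continuation, there is a point with $\psi>2t$ on a regular level of $w$, as close as we like to the given point. Its level curve is not closed, by the maximum principle. Follow it in the direction in which $\psi$ increases. As long as $\theta\in J$, it stays in $\{r>t/2\}$ and away from $\{r=R\}$. So it leaves $Q$ through a radial side.

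Consequently, for $\theta$ in an interval of length $\ell/3$ in the middle half of $J$, the radial ray of angle $\theta$ meets $\{\psi>2t\}$. On each such ray the Cauchy–Schwarz inequality gives
$$t^2\le y(t/2)\int_{\{\psi>t\}}\psi_r^2\,G\,dr .$$
So the left side of (3.3) is at least $\ell t^2/(3y(t/2))$. This forces $\ell<15\,y(t/2)$, a contradiction, and the claim is proved.

Now fix compact intervals $I''\Subset I'\Subset I$ with $\theta_0$ in their interior.

**Claim 3.5.** *There are $r_2$ and $E$, independent of $R$, such that $\int_{[r_2,R)\times I''}e\le E$. If $c>2$, they are also independent of $N$.*

Consider cut-off functions $\chi=\chi_1(r)\chi_2(\theta)$ supported in $(r_1,\infty)\times I'$ and equal to $1$ on some $[r_2,\infty)\times I''$. They satisfy $\int|\nabla\chi|^2<\infty$, because $y(r_1)<\infty$. Also $\sup|\nabla\chi|$ can be made as small as we wish, by letting $\chi_1$ start far out and increase slowly.

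Testing the equation of $w$ with $\chi^2(w-s)^+$ and letting $s\to0$ gives
$$\int\chi^2e\le4N^2\int|\nabla\chi|^2 . \tag{3.4}$$
This proves the first assertion.

If $c>2$, then $\kappa>2$, so $\sum_ky(2^k)<\infty$. We can therefore fix $t$, independently of $R$ and $N$, so large that
$$\sum_{k\ge0}\ell(2^kt)<\operatorname{dist}(I',\partial I).$$
If $\psi>2t$ at a point of $[r_1,R)\times I'$, then Claim 3.4, applied with $t,2t,4t,\dots$, shows that $\psi$ is unbounded. This contradicts $|\psi|\le R+C_0$. The same argument applies to $-\psi$. Hence $|\psi|\le2t$ on $[r_1,R)\times I'$. Claim 3.3, with $h=2t-5t\chi$ and $|\nabla\chi|\le1/(20t)$, now proves the second assertion.

To finish, choose intervals $J_-,J_+\subset I''$ on the two sides of $\theta_0$ and away from it. Since $|\nabla w|\le2\sqrt e+2e$, we have for $\rho\ge r_2$
$$\int_{J_\pm}\int_\rho^R|w_r|\,dr\,d\theta\le2\sqrt{E\,|J_\pm|\,y(\rho)}+\frac{2E}{g(\rho)} .$$
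Fix $\rho$ so that the right side is less than $\varepsilon|J_\pm|/2$. Since $w=0$ on $\{r=R\}$, there are $\theta_\pm\in J_\pm$ with $w\le\varepsilon/2$ on $[\rho,R]\times\{\theta_\pm\}$.

We now use a catenoidal barrier, as in Finn [Fi]:
$$v(r)=\int_r^\infty\frac{g(\rho)\,ds}{\sqrt{g(s)^2-g(\rho)^2}},\qquad \operatorname{div}X_v=-\frac{g(\rho)}{G}\Big(\frac Gg\Big)_r\le0 .$$
The maximum of $w-v$ on $[\rho,R]\times[\theta_-,\theta_+]$ is attained on the boundary. It is not attained on $\{r=\rho\}$, because $v'(\rho)=-\infty$. Hence $w\le\varepsilon/2+v$ on this set. We take for $U$ the set where $\theta$ lies between $J_-$ and $J_+$, $r>\rho$ and $v(r)<\varepsilon/2$. ∎

## 4. A Jenkins–Serrin theorem for unbounded domains

### 4.1 The Dirichlet problem

Following [MRR], we call $\Omega\subset M$ an *ideal Scherk domain* if its boundary in $\overline M$ consists of a finite set $V$ of vertices and a finite nonempty family of disjoint edges. The edges are geodesics $A_i$ and $B_i$, smooth convex curves $C_i$, and arcs $D_i$ of ideal circles. Each edge is a closed curve or an open arc with ends in $V$. It has finite length in each $M_R$, and $\Omega$ lies on one side of it.

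We assume that no spike in $\Omega$ has both sides on $A$ edges, or both on $B$ edges. By Lemmas 2.3 and 3.1, this is necessary for the following problem to be solvable.

Let $f$ be a continuous function on the $C$ and $D$ edges, with no restriction on its growth at the vertices. A *solution* is a minimal graph on $\Omega$ with boundary values $+\infty$ on the $A_i$, $-\infty$ on the $B_i$, and $f$ on the other edges.

An *inscribed polygon* is a domain $P\subset\Omega$ whose boundary in $\overline M$ consists of points of $V$ and finitely many disjoint geodesics, called its sides. Each side is closed or has its ends in $V$, and it either is an edge or lies in $\Omega$. We require $P$ to lie on only one side of it. For large $R$, the set $P\setminus M_R$ consists of spikes and subsets of cusps.

Let $\gamma_R$ be the length of $\partial P\cap M_R$. Let $\alpha_R$ and $\beta_R$ be the lengths of its parts on $A$ edges and on $B$ edges. The Jenkins–Serrin conditions for $P$ are
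$$\liminf_{R\to\infty}(\gamma_R-2\alpha_R)>0,\qquad\liminf_{R\to\infty}(\gamma_R-2\beta_R)>0. \tag{4.1}$$

**Theorem 4.1.** *Let $\Omega$ be an ideal Scherk domain. Suppose that every compact subarc of a $D$ edge satisfies $(K_c)$ for some $c>2$.*

*(a) If there is a $C$ or $D$ edge, a solution exists if and only if every inscribed polygon satisfies (4.1). In that case there is a solution lying between the infimum and the supremum of the boundary data.*

*(b) If there is none, a solution exists if and only if $\alpha_R-\beta_R\to0$ for $P=\Omega$ and every other inscribed polygon satisfies (4.1). The solution is unique up to an additive constant.*

**Theorem 4.2.** *Suppose that there are no $A$ or $B$ edges and that $f$ is bounded. If every compact subarc of a $D$ edge satisfies $(K_c)$ for some $c>1$, then there is a bounded solution.*

**Remark 4.3.** The two sides of a spike meet $\{r=R\}$ at values of $b$ which differ by $o(1)$. Hence in $\mathbb H^2$ the conditions (4.1) are equivalent to the horocycle conditions of [CR] and [MRR], and Theorem 4.1 contains Theorems 4.9 and 4.12 of [MRR]. Theorem 4.2 with $\Omega=M$ is the asymptotic Dirichlet problem.

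Both directions of Theorem 4.1 use one identity. Let $X$ be divergence-free on an inscribed polygon $P$, with $|X|\le1$. Split $\partial P\cap M_R$ into its part $\mathcal A_R$ on $A$ edges and the rest $\mathcal N_R$. Let $\Phi_R$ be the flux across $P\cap\{r=R\}$. Since the total flux vanishes,
$$\gamma_R-2\alpha_R=\big(|\mathcal N_R|+F_X(\mathcal N_R)\big)-\big(|\mathcal A_R|-F_X(\mathcal A_R)\big)+\Phi_R. \tag{4.2}$$
Both brackets are nonnegative and nondecreasing in $R$. The cusps contribute $o(1)$ to $\Phi_R$. So, by Lemma 3.1, $\Phi_R$ is bounded, and it tends to $0$ if $X$ saturates a side of each spike.

### 4.2 Convergence of level curves

Choose $R_n\to\infty$. Cut $\Omega$ along $\{r=R_n\}$ in each funnel, and along a closed broken geodesic near $\{r=R_n\}$ in each cusp. We take these cuts transverse to the edges. Theorem 2.1 applies to each component of the resulting bounded open set $\Omega_n$.

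Let $m$ be a value of $f$, or $m=0$ in case (b). For $n\ge|m|$, let $u_n$ be the minimal graph on $\Omega_n$ with the following data:

* $n$ on the $A$ edges and $-n$ on the $B$ edges;
* $f$ truncated at $\pm n$ on the $C$ edges;
* $f(\theta)$ truncated at $\pm n$ at the points $(R_n,\theta)$ with $\theta$ in a $D$ edge;
* $m$ on the rest of the boundary.

Then $|u_n|\le n$, and $u_n$ lies between the infimum and the supremum of the original data.

Let $\xi$ be a point of a $D$ edge and let $\varepsilon>0$. Apply Proposition 3.2 to $\pm(u_n-f(\xi))-\varepsilon$ on a short interval around $\xi$. We obtain a neighborhood $U$ of $\xi$ in $\overline M$ such that
$$|u_n-f(\xi)|\le2\varepsilon\quad\text{on }U\cap\Omega_n\text{ for all large }n. \tag{4.3}$$

*Proof of Theorem 4.2.* The $u_n$ are uniformly bounded, so (4.3) holds for $c>1$. By Theorem 2.2 and (4.3), a subsequence converges to a solution. ∎

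From now on we assume the curvature hypothesis of Theorem 4.1.

**Proposition 4.4.** *Let $J_n\subset(0,n)$ be intervals with $\inf J_n\to\infty$ and $|J_n|\to\infty$. After passing to a subsequence, there are $t_n\in J_n$, a weak limit $X$ of $X_{u_n}$, and a possibly empty open set $\mathcal P\subset\Omega$ such that:*

1. *For large $n$, $u_n>t_n$ on any given compact subset of $\mathcal P$, and $u_n<t_n$ on any given compact subset of $\Omega\setminus\overline{\mathcal P}$.*
2. *Each component of $\mathcal P$ is an inscribed polygon with $\limsup(\gamma_R-2\alpha_R)\le0$.*
3. *If $\mathcal P=\emptyset$, then $F_X(T)=|T|$ for every compact subarc $T$ of an $A$ edge.*

*Proof.* **Choice of levels.** Write $X_n=X_{u_n}$. Since $(1-|X_n|)|\nabla u_n|\le1$, the coarea formula gives
$$\int_{J_n}dt\int_{\{u_n=t\}\cap M_R}(1-|X_n|)\le\operatorname{Area}(M_R).$$
Letting $R$ grow slowly with $n$, we find regular values $t_n\in J_n$ whose level sets $\Gamma_n$ satisfy
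$$\int_{\Gamma_n\cap M_R}(1-|X_n|)\to0\qquad\text{for every }R. \tag{4.4}$$

For $\chi\ge0$ with compact support in $\Omega_n$, the divergence theorem on $\{u_n>t_n\}$ gives $\int_{\Gamma_n}\chi|X_n|\le\int|\nabla\chi|$. The edges have finite length in $M_{R+1}$, so there are such cut-offs tending to $1$ on $\Omega\cap M_R$ with $\int|\nabla\chi|$ bounded. Together with (4.4), this bounds the length of $\Gamma_n\cap M_R$ independently of $n$.

Let $\Omega'$ be the union of $\Omega$ and the $A$, $B$ and $C$ edges. Pass to a subsequence such that $X_n$ converges weakly to some $X$, and $\Gamma_n$ converges locally in the Hausdorff sense to a closed subset $\Lambda$ of $\Omega'$. We may also assume that, on each component of $\Omega\setminus\Lambda$, the indicator function of $\{u_n>t_n\}$ converges locally uniformly to $0$ or to $1$. Let $\mathcal P$ be the union of the components where the limit is $1$.

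**Local structure.** Fix $x\in\Lambda$ and a small $\rho$, so that $B(x,2\rho)\cap\overline\Omega$ is a convex disk or half-disk. On it, the normalized conjugate functions $\psi_n$ converge uniformly to a $1$-Lipschitz function $\psi$. Orient $\Gamma_n$ so that $\psi_n$ increases along it. The rate of increase is $|X_n|$.

For large $n$, the boundary values of $u_n$ in this ball stay away from $t_n$, so $\Gamma_n$ does not reach the edge. It has no closed component in the ball, by the maximum principle. So the components meeting $B(x,\rho)$ are arcs with both ends on $\partial B(x,2\rho)$, and their number is bounded.

Parametrize these arcs by length and pass to a further subsequence. By (4.4), each converges to a $1$-Lipschitz curve along which $\psi$ increases at unit rate. Such a curve is a minimizing geodesic. Two of them passing through $x$ coincide, with the same orientation: following one up to $x$ and then the other gives another such curve, which cannot have a corner.

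Thus $\Lambda$ is a single geodesic arc near $x$. If $x$ is on an edge, this arc lies in the edge, because a geodesic touching a convex curve from the inside coincides locally with it.

Take a short segment transverse to $\Lambda$ at $x$, starting at $x$ if $x$ is on an edge. Each arc converging to our geodesic crosses this segment with the same intersection number $\pm1$. The other arcs miss it. The set $\{u_n>t_n\}$ lies on the same side of every oriented arc, so the sum of the intersection numbers is the difference between the values of its indicator function at the two ends of the segment. Hence there is exactly one such arc, and these two values differ.

Recall that $u_n>t_n$ on the $A$ edges, that eventually $u_n<t_n$ on compact parts of the $B$ and $C$ edges, and that $X_n$ points into $\{u_n>t_n\}$. We conclude:

* $\mathcal P$ lies on exactly one side of each component of $\Lambda\cap\Omega$.
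* An edge lies in $\Lambda$ if it is a $B$ or $C$ edge bordering $\mathcal P$, or an $A$ edge not bordering $\mathcal P$. The other edges are disjoint from $\Lambda$.
* The outward flux of $X$ is $-|T|$ across each arc $T\subset\partial\mathcal P\cap\Omega'$ outside the $A$ edges. It is $|T|$ across each arc $T$ of an $A$ edge not bordering $\mathcal P$.

This proves 1 and 3.

**Global structure.** By (4.3), $\Lambda$ and $\mathcal P$ avoid a neighborhood of each point of a $D$ edge. So their limit points at infinity belong to $V$. Since $\Lambda$ has finite length in each $M_R$, each of its components is a closed geodesic or a geodesic with both ends in $V$. The components meeting $M_R$ have lengths in $M_{R+1}$ bounded below by a positive constant, so there are finitely many of them.

For large $R$, no component lies entirely in $\{r>R\}$. In a cusp we have $G_r<0$, so $r$ would be concave and bounded below along a complete geodesic, hence constant. This is impossible, since the circles are not geodesics. In a funnel the circles are strictly convex, so the component would not be closed. It would join ideal vertices with $\theta$ strictly monotone, and so cross all radial rays between two consecutive ideal vertices. But we may fix one ray in each of these finitely many intervals, and these rays meet $\Lambda$ in a bounded set.

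Thus $\Lambda$ has finitely many components, and each component $P$ of $\mathcal P$ is an inscribed polygon. For $P$ and $X$, the first bracket of (4.2) vanishes. Each spike has a side which is not on an $A$ edge, and $X$ saturates that side. Hence $\Phi_R\to0$, and 2 follows. ∎

Replacing $u_n$ by $-u_n$ gives the corresponding statement for negative levels, with $A$ and $B$ exchanged.

### 4.3 Proof of Theorem 4.1

**The conditions are necessary.** Let $u$ be a solution and apply (4.2) to $X_u$. The second bracket vanishes by Lemma 2.3.

Unless $P=\Omega$ in case (b), the polygon $P$ has a side which lies in $\Omega$ or is a $C$ edge. So the first bracket is at least a positive constant for large $R$. If every spike has a side on an $A$ edge, then $\Phi_R\to0$. Otherwise, consider a spike without such a side. The total flux across its two sides is bounded by Lemma 3.1, while their length tends to infinity. So the first bracket tends to infinity, and $\Phi_R$ stays bounded.

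In both cases the first inequality of (4.1) holds. The second follows by considering $-u$. Finally, for $P=\Omega$ in case (b), we have $\alpha_R-\beta_R=-\Phi_R\to0$.

**The conditions are sufficient.** Under these conditions, Proposition 4.4 can only produce $\mathcal P=\emptyset$ or, in case (b), $\mathcal P=\Omega$.

We first show that the oscillation of $u_n$ on each compact set $Z\subset\Omega$ is bounded. Suppose not. After passing to a subsequence and possibly changing signs, $(\min_Zu_n,\max_Zu_n)$ contains intervals $J_n$ as in Proposition 4.4. By item 1, the set $\mathcal P$ is then neither empty nor $\Omega$, a contradiction.

Fix $x_0\in\Omega$. In case (a) the sequence $u_n(x_0)$ is bounded. Indeed, if $u_n(x_0)\to+\infty$ along a subsequence, then $J_n=(u_n(x_0)/3,\,u_n(x_0)/2)$ gives $\mathcal P\ne\emptyset$. Divergence to $-\infty$ is excluded in the same way.

Put $c_n=0$ in case (a) and $c_n=u_n(x_0)$ in case (b). By Theorem 2.2, a subsequence of $u_n-c_n$ converges to a minimal graph $u$ on $\Omega$. We may assume that the nonnegative sequences $a_n=n-c_n$ and $b_n=n+c_n$ have limits in $[0,\infty]$.

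Suppose $a_n\to\infty$, and apply Proposition 4.4 with $J_n=(n-a_n/4,\,n)\subset(n/2,n)$. Since $t_n-c_n\to\infty$, we get $\mathcal P=\emptyset$. Here $X=X_u$, so item 3 and Lemma 2.3 give $u=+\infty$ on the $A$ edges. Likewise, $b_n\to\infty$ implies $u=-\infty$ on the $B$ edges.

In case (a) both limits are infinite. Moreover $u=f$ on the $C$ edges by Theorem 2.2, and on the $D$ edges by (4.3). So $u$ is a solution, and it inherits the stated bounds from the $u_n$.

In case (b) at least one limit is infinite, say $a_n\to\infty$. There is a $B$ edge, since $\alpha_R-\beta_R\to0$. If $b_n$ had a finite limit, $u$ would have finite constant values on the $B$ edges. Apply (4.2) to $P=\Omega$ and $X_u$. Every spike has a side on an $A$ edge, so Lemma 2.3 would give $\liminf(\beta_R-\alpha_R)>0$. This is a contradiction. Hence $b_n\to\infty$, and $u$ is a solution.

**Uniqueness in case (b).** Let $u,v$ be solutions and put $Y=X_u-X_v$. For Lipschitz $\chi\ge0$ with compact support in $\Omega$, testing with $\chi\arctan(u-v)$ gives
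$$\int\chi\,\frac{\langle\nabla u-\nabla v,Y\rangle}{1+(u-v)^2}\le\frac\pi2\int|\langle\nabla\chi,Y\rangle| . \tag{4.5}$$
The integrand on the left is nonnegative, and it is positive where $\chi>0$ and $\nabla u\ne\nabla v$.

On arcs parallel to a compact piece $T$ of an edge and tending to it, the fluxes of $X_u$ and $X_v$ tend to the same value $\pm|T|$. Their normal components are bounded by $1$, so both tend in mean to the same constant $\pm1$. Using cut-offs depending on the distance to the edges, we see that (4.5) remains true when $\chi$ has compact support in $\Omega'$.

Now cut off linearly near the vertices. At finite vertices and in cusps, $\int|\nabla\chi|\to0$ as the removed neighborhoods shrink. In the spikes we cut off between $b=T$ and $b=T+1$ and use item 2 of Lemma 3.1. The right side of (4.5) tends to $0$, so $\nabla u=\nabla v$. ∎

## 5. Counterexamples

### 5.1 The constants 2 and 1

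Let $M$ be a rotationally symmetric Hadamard surface with $G(r)=r(\log r)^2$ for large $r$. Such a surface exists by convex interpolation with $G=r$ near $0$. For large $r$,
$$K=-\frac{2}{r^2\log r}-\frac{2}{r^2(\log r)^2},$$
so $(K_2)$ holds.

Let $\Omega=\{0<\theta<\pi\}$. It has one geodesic edge $A$ and one ideal edge $D$, on which we prescribe $f=0$. Since $M$ contains no flat strip, $A$ is the only geodesic joining the two vertices. So there is no inscribed polygon, and Theorem 4.1 with $c=2$ would give a nonnegative solution.

**Proposition 5.1.** *No minimal graph on $\Omega$ is bounded below, equal to $+\infty$ on $A$, and locally bounded near $D$. Hence Theorem 4.1 is false for $c=2$.*

*Proof.* Suppose $u\ge0$ is such a graph. In the coordinate $y=1/\log r$, the metric is $G^2(d\theta^2+dy^2)$ with $G=y^{-2}e^{1/y}$. For large $R$, put
$$k=2\pi\log R,\qquad\tau=R^{1/2}e^{-k\theta},\qquad v=\tau\,(1-\cos ky)$$
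on $\Omega\cap\{r>R\}$, where $0<ky<2\pi$. With Euclidean derivatives in $(\theta,y)$,
$$\Delta v=k^2\tau,\qquad|Dv|\le3k\tau,\qquad|D^2v|\le3k^2\tau .$$
On this region $G^{-2}\le R^{-2}$, $|G_y|G^{-3}\le R^{-2}$ and $\tau^2\le R$. Therefore, for large $R$,
$$G^2W_v\operatorname{div}X_v=\Delta v-\frac{1}{W_v^2}\Big(\frac{D^2v(Dv,Dv)}{G^2}-\frac{G_yv_y|Dv|^2}{G^3}\Big)\ge k^2\tau\Big(1-\frac{54k^2}{R}\Big)>0 .$$

So $v$ is a bounded subsolution. It vanishes on $\{r=R\}$ and tends to $0$ uniformly as $r\to\infty$, while $u=+\infty$ on $A$. For $\varepsilon>0$, the set $\{v>u+\varepsilon\}$ is thus relatively compact in $\Omega\cap\{r>R\}$. By the maximum principle it is empty. Hence $u\ge v$.

At the point $r=R^2$, $\theta=1/(8\pi)$, this gives $u\ge2R^{1/4}$. As $R\to\infty$ these points converge to a point of $D$, a contradiction. ∎

Theorem 4.2 fails for $c=1$ for a classical reason. If $G=r\log r$ for large $r$, then $K=-1/(r^2\log r)$ and $\int^\infty dr/G=\infty$. So there are compactly supported cut-offs $\chi\to1$ with $\int|\nabla\chi|^2\to0$. The argument for (3.4) then shows that every bounded entire minimal graph is constant.

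### 5.2 The sign of the curvature

Finally, we show that the length conditions need not be sufficient when the curvature changes sign near an ideal vertex, even if there is no arc at infinity. Give $\mathbb R^2$ the complete metric $h^2dx^2+dz^2$, where
$$h=h_0(z)+\varphi(x)\cos^2\frac{\pi z}{2},\qquad h_0=1+\varepsilon\sin^2\pi z,\qquad \varepsilon>0 .$$
Put $\zeta(z)=\int_0^z\sqrt{1-h_0^{-2}}$. We take $\varphi\ge0$ smooth and supported in $[-1,1]$, with $\eta=\int\varphi\in(0,2\zeta(1))$. The curvature can be made uniformly as small as we wish.

Let $\Omega=\{0<z<1\}$. Its edges $A=\{z=1\}$ and $C=\{z=0\}$ are geodesics at constant distance. We regard its two ends as ideal vertices, and truncate lengths at the common perpendiculars $\{x=\pm R\}$.

**Proposition 5.2.** *Every inscribed polygon satisfies (4.1), but there is no minimal graph on $\Omega$ equal to $+\infty$ on $A$ and to $x^2$ on $C$.*

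*Proof.* Only polygons having $A$ as a side need checking, and for them $\alpha_R=2R$. Their other sides meet every segment $\{x\}\times[0,1)$. We have $h\ge1$, with strict inequality where $\varphi(x)>0$ and $0\le z<1$. So the truncated length of these sides exceeds $2R$ by at least a positive constant, which gives (4.1).

Suppose $u$ is a solution. For $|x_0|\ge2$, consider the rectangle $[x_0-1,x_0+1]\times[0,1]$, with data $0$ on the horizontal sides and $-\infty$ on the vertical ones. Any path between two distinct corners, other than a vertical side, has length greater than $1$. So (4.1) holds, and Theorem 4.1 gives a solution on the rectangle. It is bounded on $\{x=x_0\}$ and, up to translation, independent of $x_0$. Comparison with it yields
$$u(x_0,z)\ge(|x_0|-1)^2-\text{const}.$$
Thus $\operatorname{Area}\{u<s\}=O(\sqrt s)$.

For a large regular value $s$, take a component $\Gamma_s$ of $\{u=s\}$ meeting $\{x=0\}$. It does so at a height $z$ which tends to $1$ as $s\to\infty$. By the maximum principle, $\Gamma_s$ joins $(-\sqrt s,0)$ to $(\sqrt s,0)$. The functions $\pm x-\zeta(z)$ are $1$-Lipschitz, so
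$$|\Gamma_s|\ge2\sqrt s+2\zeta(1)-o(1).$$
On the other hand, $\int_{\Gamma_s}|X_u|$ is the absolute value of the flux across the corresponding segment of $C$. It is therefore at most $2\sqrt s+\eta$.

Hence $\int_{\Gamma_s}(1-|X_u|)$ is bounded below by a positive constant for large $s$. By the coarea formula and $(1-|X_u|)|\nabla u|\le1$, the area of $\{u<s\}$ grows at least linearly in $s$. This is a contradiction. ∎
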